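# Multiple-Time Visitation Statistics of Random Walks in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to leading exponential order, the probability that a random walk in dimension $d\ge2$ has visited $n_1,\dots,n_k$ distinct sites at times $t_1,\dots,t_k$, when the $n_i$ are on the scale of their means. More generally, the whole history of the number of visited sites obeys a large deviation principle with an explicit variational rate function. The result also covers Lévy flights of index $\alpha\le d$. It shows that visitation is non-Markovian even in dimensions where its typical fluctuations are Brownian. We apply it to the two-time trapping problem with dilute traps, where the survival exponent grows only logarithmically with the trap concentration.

## I. Introduction

The number $N(t)$ of distinct sites visited by a random walk in $t$ steps measures how efficiently the walk explores space, and it controls the kinetics of trapping [1,2]. To specify the process $\{N(t)\}$, one needs all the joint probabilities $\mathbb P(N(t_1)=n_1;\dots;N(t_k)=n_k)$. Régnier, Dolgushev, Redner and Bénichou [3] obtained them for 1d walks whose visited set is an interval, starting from the independence of the times between visits to new sites. In higher dimensions the visited set has holes and this independence is lost. They left that case as an open problem.

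One quantity that requires such joint distributions is the two-time survival probability of Ref. [3],

$$S(t_2|t_1)=\big\langle(1-c)^{N(t_2)-N(t_1)}\big\rangle . \tag{1}$$

Here $c$ is the concentration of traps, and only sites first reached after $t_1$ can kill the walker. When many traps are expected among these sites, the average is dominated by rare trajectories. It then depends on the joint large deviations of $N(t_1)$ and $N(t_2)$.

Existing results for $d\ge2$ do not give this information. The typical fluctuations of $\{N(t)\}$ converge to a Brownian motion for $d\ge3$, and to a renormalized self-intersection local time for $d=2$ [4–6]. The times between visits to new sites have been studied by scaling arguments [7]. Large deviations on the scale of the mean were found at a *single* time by van den Berg, Bolthausen and den Hollander [8] for the Wiener sausage. Their "Swiss cheese" formula was extended to the simple walk in $d\ge3$ by Phetpradap [9], and to planar walks with all moments finite by Liu and Vogel [10]. Later work describes the trajectories that realize a single-time deviation [11,12] and both tails of the single-time distribution [13].

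Here we obtain the rate function for any number of times, and for the entire path. To our knowledge, it was previously unknown even for two times.

## II. Single-time distribution

Consider a walk $X_j$ on $\mathbb Z^d$ with independent, identically distributed symmetric steps whose support generates $\mathbb Z^d$. Our only other assumption is

$$1-\langle e^{iq\cdot X_1}\rangle\sim D|q|^\alpha\quad(q\to0),\qquad 0<\alpha\le\min(2,d). \tag{2}$$

The simple walk in $d\ge2$ has $\alpha=2$ and $D=1/2d$. For an observation time $t$, define

$$g=\sum_{j<t}\mathbb P(X_j=0),\qquad L=(t/g)^{1/d},\qquad a=t/L^\alpha . \tag{3}$$

The factor $g$ converges if $\alpha<d$ and grows as $\ln t$ if $\alpha=d$. The typical value of $N(t)$ is $L^d$, and $a\to\infty$ sets the scale of log-probabilities. For the simple walk, $a\propto t^{1-2/d}$ when $d\ge3$, and $a\sim(\ln t)/\pi$ when $d=2$.

To a function $\psi\ge0$ on $\mathbb R^d$ we assign the mass $\|\psi\|_2^2$ and the energy

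$$\mathcal E(\psi)=D\int|q|^\alpha|\hat\psi(q)|^2\frac{dq}{(2\pi)^d}, \tag{4}$$

which equals $D\int|\nabla\psi|^2$ for $\alpha=2$. We write $\lambda_*$ for the lowest Dirichlet eigenvalue of $\mathcal E$ in a ball of unit volume.

Our starting point replaces the independence used in 1d. Tile the lattice with cubes $B$ of side $\eta L$ and volume $b=(\eta L)^d$. Let $\ell_j(B)$ be the number of steps spent in $B$ before time $j$, and set

$$\widetilde N(j)=\sum_B b\big(1-e^{-\ell_j(B)/gb}\big). \tag{5}$$

This is the coupon-collector law for a cube in which one random site is drawn every $g$ steps. In Appendix A we show that, for any $\delta,A>0$, all small enough $\eta$, and then all large $t$,

$$\mathbb P\Big(\max_{j\le t}|N(j)-\widetilde N(j)|>\delta L^d\Big)\le e^{-aA}. \tag{6}$$

Since $A$ is arbitrary, the coupon-collector law holds at all times even along the rare trajectories that interest us.

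We use two conventions. The notation $\mathbb P(Z\approx f)\asymp e^{-aI(f)}$ stands for the large deviation principle [14]: as $t\to\infty$,

- $\limsup a^{-1}\ln\mathbb P(Z\in\mathcal C)\le-\inf_{\mathcal C}I$ for closed sets $\mathcal C$;
- $\liminf a^{-1}\ln\mathbb P(Z\in\mathcal O)\ge-\inf_{\mathcal O}I$ for open sets $\mathcal O$.

The symbol $\inf^*$ means that the constraints involving $f$ are imposed up to an error $\delta$, and that $\delta\to0$ after the infimum is taken. This allows part of the mass to spread out to infinity.

At one time, our result reads $\mathbb P(N(t)/L^d\approx f_1)\asymp e^{-aI_1(f_1)}$, with

$$I_1(f_1)={\inf}^*\Big\{\mathcal E(\psi):\ \|\psi\|_2^2=1,\ \int(1-e^{-\psi^2})=f_1\Big\}. \tag{7}$$

For $\alpha=2$ this is, after rescaling, the formula of Refs. [8–10].

## III. Two-time distribution

For $t_1=t$ and $t_2=zt$, with $z>1$ fixed, the pair $(N(t_1),N(t_2))/L^d$ has the rate function

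$$I_{1,z}(f_1,f_2)={\inf}^*\Big\{\mathcal E(\psi_1)+\mathcal E(\psi_2):\ \int(1-e^{-\psi_1^2})=f_1,\ \int e^{-\psi_1^2}(1-e^{-\psi_2^2})=f_2-f_1\Big\}, \tag{8}$$

where $\psi_1$ and $\psi_2$ have masses $1$ and $z-1$. The functions $\psi_i^2$ are the occupation densities of the two time intervals. All the memory is carried by $e^{-\psi_1^2}$, the density of sites left unvisited at $t_1$.

This memory produces strong aging. Let $J(\varepsilon)=\inf\{I_{1,z}(f_1,f_2):f_2-f_1\le\varepsilon\}$ be the cost of finding at most $\varepsilon L^d$ new sites in $[t,zt]$. A fresh walker observed for the same duration pays $\sim\lambda_*(z-1)\varepsilon^{-\alpha/d}$ as $\varepsilon\to0$; see Eq. (14). The aged walker pays only (Appendix C)

$$J(\varepsilon)\sim C(z)\,[\ln(1/\varepsilon)]^{\alpha/d}, \tag{9}$$

where

$$C(z)=\inf_{0<v<1}\big[e(v)+\lambda_*(z-1)v^{-\alpha/d}\big], \tag{10}$$

and $e(v)$ is the infimum of $\mathcal E(\phi)$ over functions of unit mass with $\phi\ge1$ on a ball of volume $v$. An optimal strategy is to nearly exhaust a ball during the first interval and to remain in it during the second.

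## IV. $k$-time distributions

We now state the general result. A *profile* is a measurable family $\phi=(\phi_s)_{0\le s\le z}$ of nonnegative functions of unit mass. Its action and its visitation curve are

$$\mathcal A(\phi)=\int_0^z\mathcal E(\phi_s)\,ds,\qquad F_\phi(s)=\int_{\mathbb R^d}\Big(1-e^{-\int_0^s\phi_r(x)^2dr}\Big)dx. \tag{11}$$

Let $N_t(s)=N(st)/L^d$, interpolated linearly between integer times.

**Main result.** *For every walk satisfying Eq. (2) and every $z>0$, in the space of continuous functions on $[0,z]$ with the uniform norm,*

$$\mathbb P(N_t\approx f)\asymp e^{-aI(f)},\qquad I(f)={\inf}^*\{\mathcal A(\phi):F_\phi=f\}, \tag{12}$$

*and $I$ has compact level sets. In particular, for $0=s_0<s_1<\dots<s_k$, the vector $(N(s_it)/L^d)_{1\le i\le k}$ obeys a large deviation principle with rate function*

$$I_{s_1,\dots,s_k}(f_1,\dots,f_k)={\inf}^*\Big\{\sum_{i=1}^k\mathcal E(\psi_i):\ \|\psi_i\|_2^2=s_i-s_{i-1},\ \int\big(1-e^{-\psi_1^2-\dots-\psi_i^2}\big)=f_i\ \ \forall i\Big\}. \tag{13}$$

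The proof is in Appendix B. Equations (7) and (8) are the cases $k=1,2$.

References [8–10] obtain their upper bounds by folding the walk onto a torus, which can only decrease $N$. Such a comparison does not control an event that forces $N$ to be large at one time and small at another. Our argument works directly on $\mathbb Z^d$.

Two consequences are derived in Appendix D.

(i) For strong deviations the rate function is explicit. If $0<f_1<\dots<f_k$ and $\varepsilon\to0$,

$$I_{s_1,\dots,s_k}(\varepsilon f_1,\dots,\varepsilon f_k)\sim\lambda_*\sum_{i=1}^k\frac{s_i-s_{i-1}}{(\varepsilon f_i)^{\alpha/d}}. \tag{14}$$

In the original variables the exponent is $\lambda_*\sum_i(t_i-t_{i-1})/n_i^{\alpha/d}$. This has the same form as the slowest mode, $\frac{\pi^2}{2}\sum_i(t_i-t_{i-1})/n_i^2$, of the 1d series in Ref. [3].

(ii) The rescaled process is not Markovian. Take the times $(t,2t,3t)$ and the values $(f_1,f_2,f_3)=(\varepsilon,1+\varepsilon,1+2\varepsilon)$. As $\varepsilon\to0$,

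$$I_{1,2,3}-I_{1,2}\ge(1-o(1))\,\lambda_*(2\varepsilon)^{-\alpha/d},\qquad I_{2,3}-I_2=O\big([\ln(1/\varepsilon)]^{\alpha/d}\big). \tag{15}$$

The first difference is the cost of the value $f_3$ given both earlier values. The second is its cost given only $f_2$. A Markov description would make them equal, whereas their ratio diverges. This holds in every $d\ge2$, although the Gaussian fluctuations in $d\ge3$ have independent increments.

## V. Two-time trapping problem

The visited set contains of order $a$ traps when $1-c=\exp(-\gamma a/L^d)$ with $\gamma>0$ fixed. For the simple walk this means $c\propto\gamma t^{-2/d}$ in $d\ge3$, and $c\propto\gamma(\ln t)^2/t$ in $d=2$. Varadhan's lemma [14] and Eq. (8) give $S(zt|t)=e^{-a[\chi(z,\gamma)+o(1)]}$, with

$$\chi(z,\gamma)=\inf_{\|\psi_1\|_2^2=1,\ \|\psi_2\|_2^2=z-1}\Big[\mathcal E(\psi_1)+\mathcal E(\psi_2)+\gamma\int e^{-\psi_1^2}(1-e^{-\psi_2^2})\Big]. \tag{16}$$

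For a fresh walker, Eq. (14) gives an exponent proportional to $\gamma^{\alpha/(d+\alpha)}$ at large $\gamma$, the Donsker–Varadhan power [2]. For the aged walker we find instead (Appendix C)

$$\chi(z,\gamma)\sim C(z)\,(\ln\gamma)^{\alpha/d}\qquad(\gamma\to\infty). \tag{17}$$

In 1d, the long-time limit of $S(zt|t)$ does not depend on $c$ [3]. Equation (17) is the higher-dimensional counterpart: the dependence on $c$ remains, but only through a logarithm. For $d=3$ and $\alpha=2$ the amplitude is elementary,

$$C(z)=D\min_{0<r<(3/4\pi)^{1/3}}\Big[4\pi r+\frac{4\pi^2r^4}{1-4\pi r^3/3}+\frac{\pi^2(z-1)}{r^2}\Big]. \tag{18}$$

## VI. Lévy flights

Equation (2) includes Lévy flights of any index $\alpha<2$ in $d\ge2$. It also includes 1d flights with $\alpha\le1$, whose holes place them outside the framework of Ref. [3]. In 1d, the log-probabilities scale as $t^{1-\alpha}$ for $\alpha<1$. For the Cauchy flight, $a\sim(\ln t)/\pi D$, so the $k$-time probabilities decay as powers of $t$ with exponents $I_{s_1,\dots,s_k}/\pi D$. We are not aware of an earlier derivation for these walks, even at one time.

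## VII. Summary

We determined all multiple-time distributions of the number of visited sites, to exponential accuracy on the scale of the mean, for walks in $d\ge2$ and for Lévy flights with $\alpha\le d$. They exhibit aging and non-Markovian behavior, and they give the survival exponent of the dilute two-time trapping problem.

Unlike the 1d formulas of Ref. [3], our results do not include prefactors. They also do not resolve faster-than-typical discovery, for which $I=\infty$, or trapping at fixed $c$.

---

## Appendix A: The coupon-collector law

### 1. Standard results and conventions

Let $Y$ be the stable process with $\langle e^{iq\cdot Y_s}\rangle=e^{-Ds|q|^\alpha}$. Its density $p_s$ is bounded, continuous and positive. We use three standard facts.

**(F1)** The process $X_{\lfloor sL^\alpha\rfloor}/L$ converges in law to $Y$. The average of the laws of $X_m$ and $X_{m+1}$ differs from $m^{-d/\alpha}p_1(x/m^{1/\alpha})$ by $o(1)$ in $\ell^1(\mathbb Z^d)$ [15]. The averaging takes care of walks of period two.

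**(F2)** Let $\phi$ have unit mass, let $\mathcal U$ be a weak neighborhood of $\phi^2dx$, and let $O$ be bounded. Then [16]

$$\liminf_{T\to\infty}\frac1T\ln\inf_{x\in O}\mathbb P_x\Big(\frac1T\int_0^T\delta_{Y_s}\,ds\in\mathcal U\Big)\ge-\mathcal E(\phi).$$

**(F3)** The map $\rho\mapsto\mathcal E(\sqrt\rho)$ is convex and homogeneous of degree one. The energy does not increase under $\psi\mapsto(\psi-\kappa)_+$ for $\kappa>0$, or under symmetric decreasing rearrangement [17]. Hence the Faber–Krahn inequality holds:

$$\mathcal E(\psi)\ge\lambda_*\|\psi\|_2^2\,|\{\psi>0\}|^{-\alpha/d}.$$

Times are rounded to integers. Changing $L$ by a factor $1+o(1)$ does not affect our statements, so we take $\eta L$ to be an integer and redefine $g=t/L^d$. Then $gb=t\eta^d$.

### 2. Derivation of Eq. (6)

Let $V_j$ be the visited set at time $j$, and let $\nu_j\in\{0,1\}$ indicate that $X_j$ is a new site. For $x\in B$, put

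$$v_j(x)=|V_j\cap B|/b,\qquad \rho_j(x)=1-e^{-\ell_j(B)/gb},\qquad y_j=v_j-\rho_j .$$

Thus $N(j)-\widetilde N(j)=\sum_xy_j(x)$.

We use two test functions, $h_j\equiv1$ and $h_j=y_j$. Each is constant on cubes, is determined by the path up to time $j$, and satisfies

$$|h_j|\le1,\qquad |h_{j+1}-h_j|\le(\nu_{j+1}+1/g)/b .$$

Define

$$Q_n(h)=\sum_{j<n}\Big[g\,\nu_{j+1}h_j(X_{j+1})-h_j(X_j)\big(1-v_j(X_j)\big)\Big],\qquad \sigma_n=\sum_{j<n}(1+g\nu_{j+1}).$$

The sum $Q_n$ compares actual discoveries with the coupon-collector prediction. We show that it is small by the corrector method [18], applied to a function of the visited set.

*Step 1: a martingale identity.* Fix $0<\beta<1/2$ and $\theta>0$, and let $m=\theta L^\alpha$. With $P$ the transition operator of the walk, set

$$G=\sum_{j<m}P^j+\tfrac12P^m,\qquad K=\tfrac12(P^m+P^{m+1}),$$

so that $(P-1)G=K-1$. The rows of $G$ sum to at most $2m$. Also $G(0,0)\sim g$: either $g$ converges, or $g\propto\ln t$ asymptotically and $\ln m\sim\ln t$.

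Let $w_j=h_j(1_{V_j}-v_j)$ and $U_j=(Gw_j)(X_j)$, so that $|w_j|\le1$ and $|U_j|\le2m$. Then

$$U_{j+1}-U_j=\big[Gw_j(X_{j+1})-PGw_j(X_j)\big]+(K-1)w_j(X_j)+G(w_{j+1}-w_j)(X_{j+1}).$$

We treat the three terms in turn.

- The bracket is the increment of a martingale $M_j$.
- Since $X_j\in V_j$, we have $w_j(X_j)=h_j(X_j)(1-v_j(X_j))$.
- The difference $w_{j+1}-w_j$ equals $\nu_{j+1}h_j(X_{j+1})\delta_{X_{j+1}}$ plus a function bounded by $2(1+g\nu_{j+1})/gb$. Because $m/gb=\theta/a\eta^d\to0$, the last term is $g\nu_{j+1}h_j(X_{j+1})+o(1)(1+g\nu_{j+1})$.

Summing over $j$ gives

$$U_n-U_0=M_n+Q_n(h)+\sum_{j<n}Kw_j(X_j)+o(1)\,\sigma_n, \tag{A1}$$

where the $o(1)$ is uniform over trajectories.

The function $w_j$ has zero mean on each cube. Hence $|Kw_j(x)|$ is at most the $\ell^1$ distance between $K(x,\cdot)$ and its cube average. By (F1), this distance is at most

$$2^d\sup_{|u|_\infty\le\eta}\|p_\theta(\cdot+u)-p_\theta\|_1+o(1).$$

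For $\eta$ small enough, depending on $\beta$ and $\theta$, we therefore have $|Kw_j|\le\beta/4$.

*Step 2: concentration.* Summing the one-step identity from $n$ to $n'$ shows that, for large $t$,

$$|M_{n'}-M_n|\le4m+3(\sigma_{n'}-\sigma_n).$$

Introduce the stopping times $n_i=\min\big(t,\min\{n:\sigma_n\ge im\}\big)$ for $0\le i\le i_*=\lceil3t/m\rceil$. The jumps of $\sigma$ are smaller than $m$, so $\sigma$ increases by at most $2m$ on $[n_{i-1},n_i]$. Thus $M$ varies by at most $10m$ on this interval. Azuma's maximal inequality gives

$$\mathbb P\Big(\max_{i\le i_*}|M_{n_i}|\ge\beta t\Big)\le2\exp\Big(-\frac{\beta^2t^2}{200\,m^2i_*}\Big)\le2e^{-\beta^2a/800\theta}. \tag{A2}$$

Exclude this event for both test functions. Then Eq. (A1) yields, for $n\le n_{i_*}$,

$$|Q_n(h)|\le\beta t+14m+\big(\beta/4+o(1)\big)(3t+2m)\le2\beta t . \tag{A3}$$

For $h\equiv1$ we have $\sigma_n\le2n+Q_n(1)$, so $\sigma_{n_{i_*}}<3t$. This forces $n_{i_*}=t$. Hence Eq. (A3) holds for all $n\le t$, and $\sigma_t<3t$.

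*Step 3: closure.* In one step, $v$ increases by $\nu_{j+1}/b$ on the cube of $X_{j+1}$. Likewise, $\rho$ increases by $(1-\rho_j)(1-e^{-1/gb})$ on the cube of $X_j$. Using $1-\rho_j=1-v_j+y_j$, we obtain

$$g\sum_{j<n}\sum_xh_j(y_{j+1}-y_j)=Q_n(h)-\sum_{j<n}h_j(X_j)\,y_j(X_j)+O(\eta^{-d}). \tag{A4}$$

For $h=y$, the left side equals

$$\frac g2\sum_x\Big[y_n^2-y_0^2-\sum_{j<n}(y_{j+1}-y_j)^2\Big]\ge-O(\sigma_t/b)=-o(t).$$

Therefore $\sum_{j<t}y_j(X_j)^2\le(2\beta+o(1))t$.

For $h\equiv1$, the left side of Eq. (A4) equals $g[N(n)-\widetilde N(n)-1]$. The Cauchy–Schwarz inequality now gives

$$\max_{n\le t}|N(n)-\widetilde N(n)|\le\big(2\beta+\sqrt{2\beta}+o(1)\big)L^d .$$

To obtain Eq. (6), choose $\beta$ in terms of $\delta$, then $\theta$ so that $\beta^2/800\theta>A$, and finally $\eta$.

## Appendix B: $k$-time distributions

We derive Eqs. (12) and (13). It suffices to take $z=1$. Indeed, $t\to zt$ multiplies $L^d$ by $z$ and $a$ by $z^{1-\alpha/d}$ asymptotically, and this matches the change of profile $\phi_s(x)\to z^{1/2}\phi_{zs}(z^{1/d}x)$.

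We identify each cube $B$ with its rescaled version of side $\eta$ in $\mathbb R^d$. Vectors indexed by cubes carry the $\ell^2$ norm $\|\cdot\|$, and $\mu_\phi(B)=\int_B\phi^2$.

### 1. From occupation times to visitation curves

Let $\Phi(\mu)=\sum_B\eta^d(1-e^{-\mu(B)/\eta^d})$, so that $\widetilde N(j)/L^d=\Phi(\ell_j/t)$. The derivative of $u-1+e^{-u}$ lies in $[0,\sqrt u\,]$. By Cauchy–Schwarz, two nonnegative vectors with the same total mass, at most one, therefore satisfy

$$|\Phi(\mu)-\Phi(\mu')|\le(2/\eta^d)^{1/2}\|\mu-\mu'\|. \tag{B1}$$

Plancherel's formula gives $\|\phi(\cdot+u)-\phi\|_2^2\le4|u|^\alpha\mathcal E(\phi)/D$. For $\phi$ of unit mass, it follows that $\phi^2$ is within $c_0\eta^{\alpha/2}\mathcal E(\phi)^{1/2}$ of its cube average in $L^1$, where $c_0=c_0(d,D)$. Hence every profile satisfies

$$\Big|\Phi\Big(\int_0^s\mu_{\phi_r}dr\Big)-F_\phi(s)\Big|\le c_0\eta^{\alpha/2}\mathcal A(\phi)^{1/2}. \tag{B2}$$

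Divide $[0,t]$ into $p$ equal windows. Let $\mu^i$ be the vector of the fractions of window $i$ spent in each cube. For a profile $\phi$, set $\phi_{(i)}^2=p\int_{(i-1)/p}^{i/p}\phi_s^2\,ds$. Both $\widetilde N(st)/L^d$ and $F_\phi(s)$ are 1-Lipschitz in $s$. Outside the event in Eq. (6), we thus have

$$\|N_t-F_\phi\|_\infty\le\delta+\frac2p+c_0\eta^{\alpha/2}\mathcal A(\phi)^{1/2}+\Big(\frac2{\eta^d}\Big)^{1/2}\frac1p\sum_{i=1}^p\|\mu^i-\mu_{\phi_{(i)}}\|+o(1). \tag{B3}$$

### 2. An exponential moment

Fix $\eta$ and $R>0$. For a probability vector $\mu$, define

$$H(\mu)=\inf_{\|\phi\|_2=1}\big[\mathcal E(\phi)+R\|\mu-\mu_\phi\|\big].$$

This function is $R$-Lipschitz. Letting $\phi$ spread out shows that $H\le R$. We claim that the occupation vector $\mu$ of a window of $a'L^\alpha$ steps, with $a'=a/p$, satisfies

$$\sup_x\big\langle e^{a'H(\mu)}\big\rangle_x\le e^{o(a)}. \tag{B4}$$

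Write $R\|\mu-\mu_\phi\|$ as the maximum of $W\cdot(\mu-\mu_\phi)$ over the weakly compact ball $\|W\|\le R$. The resulting expression is affine and continuous in $W$, and convex in $\phi^2$. The minimax theorem [19] gives

$$H(\mu)=\max_{\|W\|\le R}\big[W\cdot\mu-\lambda(W)\big],\qquad\lambda(W)=\sup_{\|\phi\|_2=1}\Big[\int W\phi^2-\mathcal E(\phi)\Big]\ge0 .$$

Here $W$ is also viewed as a function that is constant on cubes. It satisfies $|W|\le R$ and $\|W\|_2\le R\eta^{d/2}$.

*One block.* Let $\Pi_s$ be the Feynman–Kac semigroup of $Y$ with potential $W$. Its $L^2$ operator norm is $e^{s\lambda(W)}$, and $\Pi_T1=1+\int_0^T\Pi_sW\,ds$. For $s\le1$ we have $|\Pi_sW|\le Re^R$. For $s\ge1$,

$$|\Pi_sW|\le e^R\|p_1\|_2\,e^{(s-1)\lambda(W)}\|W\|_2 .$$

Thus $\Pi_T1\le c_1Te^{T\lambda(W)}$ for $T\ge1$, with $c_1=c_1(R,\eta)\ge1$.

By (F1), the rescaled walk can be coupled to $Y$ so that it converges almost surely. Since $Y_s$ has a density, the expected time in $[0,T]$ during which the two lie in different cubes tends to zero, uniformly in the starting point. For fixed $T$ and large $t$, we conclude that for all $x$ and all $\|W\|\le R$,

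$$\Big\langle\exp\Big(L^{-\alpha}\sum_{j<TL^\alpha}W(X_j/L)\Big)\Big\rangle_x\le2c_1Te^{T\lambda(W)}. \tag{B5}$$

*Long jumps.* Cut the window into $n=a'/T$ blocks of $TL^\alpha$ steps. An incomplete last block changes $a'H$ by $O(RT)$ and can be ignored. Call a block *wild* if the walk moves farther than $\Gamma L$ from the block's starting point, and *tame* otherwise.

Fix $0<\epsilon<1$. By (F1), we can choose $\Gamma$ so large that the probability $\pi_0$ of a wild block obeys $\pi_0\le1/2$ and $2\pi_0^\epsilon\le e^{-RT}$. More than $\epsilon n$ blocks are then wild with probability at most $2^n\pi_0^{\epsilon n}\le e^{-Ra'}$. Since $H\le R$, this event contributes at most $1$ to the left side of Eq. (B4).

On the complementary event, condition on which blocks are wild and on the steps within them. Each tame block then lies within $n\Gamma L$ of a deterministic point. All tame blocks therefore lie in a deterministic family $\mathcal S$ of $O(n^{d+1})$ cubes, and $\mu$ is within $2\epsilon$ of a probability vector on $\mathcal S$.

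*A finite net.* Any probability vector on $\mathcal S$ is within $\epsilon$ of the empirical measure of some $\lceil\epsilon^{-2}\rceil$ elements of $\mathcal S$. Indeed, independent sampling gives a mean-square error of at most $\epsilon^2$ (Maurey's argument). The number of these empirical measures $\mu'$ is polynomial in $n$.

For each $\mu'$, choose $W'$ attaining $H(\mu')$. If $\|\mu-\mu'\|\le3\epsilon$, then

$$H(\mu)\le W'\cdot\mu-\lambda(W')+6\epsilon R .$$

In the conditional average of $e^{a'[W'\cdot\mu-\lambda(W')]}$, each wild block contributes a factor of at most $e^{RT}$. Each tame block contributes at most $4c_1T$, by Eq. (B5) and $\pi_0\le1/2$. Summing over $\mu'$ gives

$$\limsup_{t\to\infty}\frac1{a'}\ln\sup_x\big\langle e^{a'H(\mu)}\big\rangle_x\le\frac{\ln(4c_1T)}T+7\epsilon R .$$

Letting $T\to\infty$ and $\epsilon\to0$ proves Eq. (B4).

### 3. Upper bound

By Eq. (B4), the Markov property and Markov's inequality,

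$$\mathbb P\Big(\frac1p\sum_iH(\mu^i)\ge A\Big)\le e^{-a(A-o(1))}.$$

Outside this event there is a profile $\phi$, constant in time on each window, such that

$$\mathcal A(\phi)\le A,\qquad \frac1p\sum_i\|\mu^i-\mu_{\phi_{(i)}}\|\le\frac AR .$$

In Eq. (B3), take $\eta$ small, and then $p$ and $R$ large. For all $A,\delta>0$ we obtain

$$\limsup_{t\to\infty}\frac1a\ln\mathbb P\Big(\inf_{\mathcal A(\phi)\le A}\|N_t-F_\phi\|_\infty>2\delta\Big)\le-A. \tag{B6}$$

### 4. Lower bound

Let $\phi$ be a profile of finite action, and fix $\eta$, $p$ and a small $\epsilon>0$. By (F3), $p^{-1}\sum_i\mathcal E(\phi_{(i)})\le\mathcal A(\phi)$. Choose an open ball $O\ni0$ such that $\int_O\phi_{(i)}^2>1-\epsilon$ for all $i$.

Consider the following two conditions on an occupation measure: it gives mass more than $1-\epsilon$ to $O$, and its vector of cube masses is within $\epsilon$ of $\mu_{\phi_{(i)}}$. Both hold on an open weak neighborhood of $\phi_{(i)}^2dx$, because this measure does not charge cube boundaries.

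By (F2), for $T$ large and fixed, $Y$ realizes this neighborhood with probability greater than $e^{-T[\mathcal E(\phi_{(i)})+\epsilon]}$ from every point of $\overline O$. By (F1) and the compactness of $\overline O$, the same holds for a block of $TL^\alpha$ steps of the rescaled walk, once $t$ is large.

On this event, the rescaled walk visits $O$ during the last fraction $\epsilon$ of the block. Stop the block at the first such visit. Call the block *successful* if this visit exists and the occupation vector up to it is within $3\epsilon$ of $\mu_{\phi_{(i)}}$. Success is determined at the stopping time, and it is implied by the preceding event.

Now concatenate blocks using the strong Markov property, with target $\phi_{(i)}$ for those that begin in window $i$. At most $1+a/[pT(1-\epsilon)]$ successful blocks begin in each window. If all blocks succeed, convexity of the norm gives $\|\mu^i-\mu_{\phi_{(i)}}\|\le3\epsilon+o(1)$ for every $i$. This happens with probability at least

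$$\exp\Big(-a\,\frac{\mathcal A(\phi)+\epsilon}{1-\epsilon}-O(1)\Big).$$

Use Eq. (6) with $A=\mathcal A(\phi)+1$, take $\eta$ small and $p$ large in Eq. (B3), and let $\epsilon\to0$. For every $\delta>0$, this yields

$$\liminf_{t\to\infty}\frac1a\ln\mathbb P\big(\|N_t-F_\phi\|_\infty<2\delta\big)\ge-\mathcal A(\phi). \tag{B7}$$

### 5. Derivation of Eqs. (12) and (13)

The function $I$ is lower semicontinuous by construction. It is finite only on 1-Lipschitz functions that vanish at $0$, so its level sets are compact.

A closed set on which $I>A$ lies at a positive distance from $\{I\le A\}$, which contains every $F_\phi$ with $\mathcal A(\phi)\le A$. Equation (B6) thus gives the upper bound for closed sets. An open set containing $f$ contains curves $F_\phi$ with $\mathcal A(\phi)$ arbitrarily close to $I(f)$. Equation (B7) thus gives the lower bound for open sets. This proves Eq. (12).

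The same argument applies to the values at $s_1,\dots,s_k$. These values depend only on $\psi_i^2=\int_{s_{i-1}}^{s_i}\phi_s^2\,ds$. By (F3), $\sum_i\mathcal E(\psi_i)\le\mathcal A(\phi)$, with equality for profiles that are constant on each interval. This proves Eq. (13).

## Appendix C: Two-time trapping problem

### 1. Derivation of Eqs. (17) and (9)

Put $\Lambda=\ln\gamma$ and write

$$\psi_1(x)=\sqrt\Lambda\,\phi(\Lambda^{1/d}x),\qquad\psi_2(x)=\sqrt{\Lambda(z-1)}\,\omega(\Lambda^{1/d}x), \tag{C1}$$

where $\phi$ and $\omega$ have unit mass. The functional in Eq. (16) becomes

$$\Lambda^{\alpha/d}\big[\mathcal E(\phi)+(z-1)\mathcal E(\omega)\big]+\frac1\Lambda\int e^{\Lambda(1-\phi^2)}\big(1-e^{-\Lambda(z-1)\omega^2}\big). \tag{C2}$$

Call $(\phi,\omega)$ *admissible* if $\omega$ is supported in a ball on which $\phi\ge1$. The infimum of the square bracket over admissible pairs is $C(z)$. For such pairs the last term is at most $z-1$, so

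$$\chi\le C(z)\Lambda^{\alpha/d}+z-1 .$$

For the converse, take near-minimizers of Eq. (C2) as $\Lambda\to\infty$. Their energies $\mathcal E(\phi)$ and $\mathcal E(\omega)$ are bounded, and the last term is $O(\Lambda^{\alpha/d})$.

Fix a small $\epsilon$ and let $E=\{\phi^2>1-\epsilon\}$, so that $|E|\le2$. Outside $E$, the integrand in Eq. (C2) is at least $\frac12e^{\epsilon\Lambda}\min(\omega^2,1)$ for large $\Lambda$. Hence $\int_{E^c}\min(\omega^2,1)\to0$. The function $\omega'=(\omega-\epsilon)_+$ therefore satisfies

$$|\{\omega'>0\}|\le|E|+o(1),\qquad\|\omega'\|_2\ge1-2\epsilon .$$

By the Faber–Krahn inequality, $|E|$ stays bounded away from zero.

Replace $\phi$ and $\omega'$ by their symmetric decreasing rearrangements, which does not raise their energies. Multiplying and dilating each of them by factors $1+O(\epsilon)$ then produces an admissible pair. Thus

$$\liminf_{\Lambda\to\infty}\chi/\Lambda^{\alpha/d}\ge(1-O(\epsilon))\,C(z),$$

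which proves Eq. (17).

Since $\chi(z,\gamma)=\inf[I_{1,z}+\gamma(f_2-f_1)]$, we have $J(\varepsilon)\ge\chi(z,1/\varepsilon)-1$. Conversely, an admissible pair in Eq. (C1) gives $f_2-f_1\le(z-1)e^{-\Lambda}$. Taking $\Lambda=\ln[(z-1)/\varepsilon]$ completes the proof of Eq. (9).

### 2. Derivation of Eq. (18)

Let $d=3$, $\alpha=2$ and $v=4\pi r^3/3$. Among functions with $\phi\ge1$ on the ball of radius $r$, the quantity $\int(|\nabla\phi|^2+\kappa^2\phi^2)$ is minimized by

$$\phi=1\quad(|x|\le r),\qquad \phi=\frac r{|x|}e^{-\kappa(|x|-r)}\quad(|x|>r).$$

This function has mass $v+2\pi r^2/\kappa$, and $\int|\nabla\phi|^2=4\pi r+2\pi\kappa r^2$. For $\kappa=2\pi r^2/(1-v)$ its mass is one, so it attains $e(v)$. Adding $\lambda_*(z-1)v^{-2/3}=D\pi^2(z-1)/r^2$ gives Eq. (18).

## Appendix D: Strong deviations and memory

### 1. Derivation of Eq. (14)

Suppose that $\|\psi\|_2^2=\tau$ and $\int(1-e^{-\psi^2})\le w$. For $\kappa>0$, concavity gives

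$$\int\min(\psi^2/\kappa,1)\le w',\qquad w'=\frac w{1-e^{-\kappa}} .$$

The function $(\psi-\sqrt\kappa)_+$ therefore has support of volume at most $w'$, and norm at least $\sqrt\tau-\sqrt{\kappa w'}$. Taking $\kappa=w^{-1/2}$ and using (F3),

$$\mathcal E(\psi)\ge(1-o(1))\,\lambda_*\tau\,w^{-\alpha/d}\qquad(w\to0). \tag{D1}$$

Applying this to each $\psi_i$ in Eq. (13) gives the lower bound in Eq. (14).

For the upper bound, let $\psi_i$ be the ground state of a centered ball of volume $w_i$, with mass $s_i-s_{i-1}$. If $w_1<\dots<w_k$ are $O(\varepsilon)$, the $i$th integral in Eq. (13) lies between $(1-o(1))w_i$ and $w_i$. By continuity, we can successively choose $w_i=(1+o(1))\varepsilon f_i$ to satisfy the constraints. The total energy is then asymptotic to the right side of Eq. (14).

### 2. Derivation of Eq. (15)

We use the following observation. Adding an increasingly spread-out density of mass $\tau$ to one of the $\psi_i^2$ costs vanishing energy, by (F3). In the limit, it raises $f_i,\dots,f_k$ by exactly $\tau$. In particular,

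$$I_{1,2}(\varepsilon,1+\varepsilon)\le I_1(\varepsilon)<\infty .$$

*Both earlier values given.* Let $\psi_1,\psi_2,\psi_3$ satisfy the three constraints up to an error $\delta$, and put $u_i=1-e^{-\psi_i^2}$. Then $\int u_2\ge1-2\delta$. Since $\psi_2^2\ge u_2+u_2^2/2$ and $\psi_2$ has unit mass, we get $\int u_2^2\le4\delta$. Moreover,

$$u_3\le u_3(1-u_1)(1-u_2)+u_1+u_2u_3 .$$

The three terms on the right have integrals at most $\varepsilon+2\delta$, $\varepsilon+\delta$ and $2\sqrt\delta$. Apply Eq. (D1) to $\psi_3$ and let $\delta\to0$:

$$I_{1,2,3}\ge I_1(\varepsilon)+(1-o(1))\,\lambda_*(2\varepsilon)^{-\alpha/d}.$$

This proves the first part of Eq. (15).

*Only $f_2$ given.* Fix a smooth, compactly supported admissible pair. Define $\psi_1$ and $\psi_2$ by Eq. (C1), with $z=2$ and $\Lambda=2\ln(1/\varepsilon)$.

On the interval $[0,2]$, use the density $\xi\psi_1^2$ together with spread-out mass $2-\xi$. This gives

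$$f_2=2-\xi+\int(1-e^{-\xi\psi_1^2}),$$

which is at least $3/2$ at $\xi=1/2$, and is $O(1/\Lambda)$ at $\xi=2$. Some $\xi\in[1/2,2]$ therefore gives $f_2=1+\varepsilon$.

On $[2,3]$, use $\zeta\psi_2^2$ together with spread-out mass $1-\zeta$. The increment $f_3-f_2$ equals $1$ at $\zeta=0$, and is at most $e^{-\Lambda/2}=\varepsilon$ at $\zeta=1$. Some $\zeta\in[0,1]$ therefore gives $f_3-f_2=\varepsilon$.

The total energy is $O(\Lambda^{\alpha/d})$. Since $0\le I_2\le I_{2,3}$, this proves the second part of Eq. (15).
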